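\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\ok}{\Bbbk}
\newcommand{\id}{\mathrm{id}}
\newcommand{\one}{\boldsymbol{1}}
\newcommand{\rint}{\boldsymbol{\mu}}
\newcommand{\coint}{\boldsymbol{c}}
\newcommand{\pivot}{\boldsymbol{g}}
\newcommand{\comod}{\boldsymbol{a}}
\newcommand{\rintg}{\rint_{\pivot}}
\newcommand{\V}{\mathsf{V}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\mt}{\mathsf{t}}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

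\begin{document}

\title{Modified trace and Kaplansky's fifth conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kaplansky conjectured that the antipode of a finite-dimensional cosemisimple Hopf algebra is an involution. In characteristic $p>0$ this is known when the Hopf algebra is also semisimple, or when $p$ is very large compared with the dimension. We prove the conjecture for all unimodular Hopf algebras of dimension prime to $p$, by showing that they are semisimple. No lower bound on $p$ is needed. We also prove that unimodularity is automatic if $-1$ is a power of $p$ modulo twice the order of the modulus. In each odd characteristic this settles the conjecture in infinitely many dimensions, including dimensions divisible by $p$. The main step is to show that the symmetrised integral, which determines the modified trace, commutes with $p$-th powers.
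\end{abstract}

\maketitle

\section{Introduction}

This paper uses the symmetrised integral of \cite{BBG} to study one of the oldest problems on finite-dimensional Hopf algebras, the behaviour of the antipode in positive characteristic. For a semisimple pivotal Hopf algebra, the modified trace is a multiple of the categorical trace, and so it vanishes on nilpotent endomorphisms. In the unimodular non-semisimple case it still exists and is non-degenerate. We show that, for a cosemisimple Hopf algebra of dimension prime to the characteristic, it is forced to vanish on nilpotents, and hence the second case cannot occur.

We begin with the problem and the objects involved. Throughout, $H=(H,m,\one,\Delta,\epsilon,S)$ is a Hopf algebra of finite dimension $n$ over a field $\ok$.

\subsection*{Kaplansky's fifth conjecture}
The fifth conjecture of \cite{Kap} states that $S^2=\id$ whenever $H$ or $H^*$ is semisimple. The two versions are dual to each other. We assume that $H^*$ is semisimple, that is, $H$ is \emph{cosemisimple}.

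In characteristic zero the conjecture is a theorem of Larson and Radford \cite{LR1,LR2}, who also proved that $H$ is then semisimple. In characteristic $p>0$ the latter statement needs the assumption $p\nmid n$, as group algebras show. Under this assumption, semisimplicity of $H$ is equivalent to $S^2=\id$.

Etingof and Gelaki \cite{EG} proved the conjecture when $H$ is both semisimple and cosemisimple, by lifting $H$ to characteristic zero. Without semisimplicity, it was proved for large $p$ by Sommerh\"auser \cite{So}. The best general bound known to us is
\[
p>n^{\varphi(n)/2},\qquad n>2,
\]
from \cite{EG}, where $\varphi$ is Euler's function. The bound comes from viewing $\tr(S^2)$ as the reduction of a totally positive cyclotomic integer and estimating its norm. If $S^4=\id$, this integer is rational and the same argument works for $p>n$. It gives no information when $p$ is small.

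\subsection*{Integral and modified trace}
Let $\rint\in H^*$ be a non-zero right integral and $\coint\in H$ a non-zero left cointegral:
\[
(\rint\otimes\id)\Delta(x)=\rint(x)\one,\qquad x\coint=\epsilon(x)\coint,\qquad x\in H .
\]
The \emph{modulus} is the group-like element $\alpha\in H^*$ defined by $\coint x=\alpha(x)\coint$, and $H$ is \emph{unimodular} if $\alpha=\epsilon$. Semisimple Hopf algebras are unimodular.

A \emph{pivot} is a group-like $\pivot\in H$ with $S^2(x)=\pivot x\pivot^{-1}$. If $(H,\pivot)$ is unimodular and pivotal, the \emph{symmetrised integral}
\[
\rintg(x):=\rint(\pivot x)
\]
is a non-degenerate symmetric form on $H$. By the main theorem of \cite{BBG}, it determines the right modified trace $\mt$ on projective $H$-modules through $\mt_H(f)=\rintg(f(\one))$. This holds over any field, and \cite{BBG} points out its relevance to modular group algebras.

\subsection*{Main results}
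From now on $\ok$ has characteristic $p>0$. Our first result removes all size conditions on $p$ in the unimodular case.

\begin{Thm}\label{thm:main}
Let $H$ be a finite-dimensional cosemisimple Hopf algebra whose dimension is not divisible by $p$. The following are equivalent:
\begin{enumerate}
\item $H$ is unimodular;
\item $S^4=\id$;
\item $S^2=\id$;
\item $H$ is semisimple.
\end{enumerate}
\end{Thm}

Thus, in coprime characteristic, Kaplansky's conjecture is equivalent to the triviality of a single group-like element. In particular, it holds for every cosemisimple $H$ of dimension prime to $p$ which has no non-trivial one-dimensional module.

Our second result gives an arithmetic condition which forces unimodularity. We call $p$ \emph{self-conjugate} modulo $N$ if $p^j\equiv-1\pmod N$ for some $j\geq 0$.

\begin{Thm}\label{thm:unimod}
Let $H$ be a finite-dimensional cosemisimple Hopf algebra, and let $d$ be the order of its modulus. If $p$ is self-conjugate modulo $2d$, then $H$ is unimodular.
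\end{Thm}

Here $p$ may divide the dimension. Together with a short $2$-adic argument, the two theorems give a statement in which the only hypotheses are on $p$ and $n$.

\begin{corollary}\label{cor:main}
Let $p$ be odd and $n=p^am$ with $p\nmid m$. Assume that $p$ is self-conjugate modulo $2m$, and that $a=0$ or $m$ is odd. Then every semisimple or cosemisimple Hopf algebra of dimension $n$ satisfies $S^2=\id$. If $a=0$, it is both semisimple and cosemisimple.
\end{corollary}

For example, the conjecture holds in characteristic $3$ in all dimensions $3^a5^b$ and $3^a7^b19^c31^e$. For any odd $p$, it holds in dimension $p^am$ whenever every prime divisor $\ell$ of $m$ satisfies $\ell\equiv3\pmod4$ and $p$ is a non-residue modulo $\ell$. When $a=0$, the Hopf algebras in Corollary \ref{cor:main} lift to characteristic zero by \cite{EG}.

We do not prove the conjecture in full. Two cases are left: non-unimodular $H$ with $p$ not self-conjugate modulo $2d$, and unimodular $H$ of even dimension divisible by $p$. They are discussed at the end of the paper.

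Theorem \ref{thm:main} also bears on the invariants of $4$-dimensional $2$-handlebodies built from a unimodular ribbon Hopf algebra in \cite{BD}. Their value on $S^2\times D^2$ is non-zero exactly when $H$ is cosemisimple. So in coprime characteristic this value vanishes for every non-semisimple $H$, as it does in characteristic zero.

The proof of Theorem \ref{thm:main} rests on a fact about arbitrary Hopf algebras. The symmetric forms on $H$ make up a subalgebra $\Ch(H)\subset H^*$. Over an algebraically closed field, it has a semilinear ring endomorphism
\[
(\V t)(x)=t(x^p)^{1/p}.
\]
For an idempotent $e\in H^*$ we set $\rk(e)=\dim eH^*$.

\begin{Thm}\label{thm:rank}
Let $H$ be a finite-dimensional Hopf algebra over an algebraically closed field of characteristic $p\nmid\dim H$. Then $\rk(\V e)=\rk(e)$ for every idempotent $e\in\Ch(H)$.
\end{Thm}

For a group algebra and $e=\rint$, this says that a group of order prime to $p$ has no element of order $p$. For a unimodular cosemisimple $H$, we pass to a pivotal double cover, on which the symmetrised integral is an idempotent of rank one. Theorem \ref{thm:rank} and the uniqueness of integrals then give
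\begin{equation}\label{eq:key}
\rintg(x^p)=\rintg(x)^p .
\end{equation}
A non-degenerate form with this property exists only on a semisimple algebra.

Several ingredients are borrowed. The map $\V$ goes back to Brauer and K\"ulshammer \cite{Ku}. The description of Tate cohomology of a $p$-th tensor power is standard; it underlies the work of Kaledin \cite{Kal} and Ostrik's Frobenius functor \cite{Os}. Counting orbits of a rotation is the idea of McKay's proof of Cauchy's theorem \cite{McK}, and it was applied to semisimple Hopf algebras in characteristic zero by Kashina, Sommerh\"auser and Zhu \cite{KSZ}. Lemma \ref{lem:vanish} below is a variant of \cite[Lemma 1.2]{Ng}. Our contribution is to compare ranks, rather than traces, modulo arbitrarily high powers of $p$, and to apply the $p$-th power map to the integral.

In Section \ref{sec:traces} we study $p$-th powers of twisted traces on a finite-dimensional algebra. Theorem \ref{thm:rank} is proved in Section \ref{sec:rank}. Section \ref{sec:Hopf} recalls the facts on integrals that we need and introduces the pivotal cover. Theorems \ref{thm:main} and \ref{thm:unimod} are proved in Sections \ref{sec:proof1} and \ref{sec:proof2}. Section \ref{sec:odd} treats odd dimensions and proves Corollary \ref{cor:main}.

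\section{Traces in positive characteristic}\label{sec:traces}

\subsection*{General setting}
Semisimplicity, cosemisimplicity, the modulus and the order of the antipode of a Hopf algebra are unaffected by field extensions. We therefore assume in the rest of the paper that $\ok$ is algebraically closed. In particular, every scalar has a unique $p$-th root.

In this section $A$ is a finite-dimensional $\ok$-algebra. Given an automorphism $\theta$ of $A$, a \emph{$\theta$-trace} is a linear form $t$ such that
\[
t(xy)=t(\theta(y)x),\qquad x,y\in A .
\]
Taking $x=\one$ shows that $t\circ\theta=t$. The $\id$-traces are the symmetric forms, and we denote their space by $\Ch(A)$.

\subsection*{Powers of twisted traces}
\begin{lemma}\label{lem:power}
Let $t$ be a $\theta$-trace, let $K$ be a power of $p$, and let $\phi$ be a power of $\theta$ with $\phi^K=\theta^{-1}$. Then
\[
t'(x):=t\bigl(x\,\phi(x)\,\phi^2(x)\cdots\phi^{K-1}(x)\bigr)^{1/K}
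\]
is a $\phi^{-1}$-trace, and $t'(\one)=t(\one)^{1/K}$.
\end{lemma}

\begin{proof}
Consider the multilinear form
\[
F(x_0,\dots,x_{K-1})=t\bigl(x_0\,\phi(x_1)\cdots\phi^{K-1}(x_{K-1})\bigr).
\]
We move the last factor to the front, using $\theta\phi^{K-1}=\phi^{-1}$, and then use $t\circ\phi=t$. This gives
\[
F(x_0,\dots,x_{K-1})=F(x_{K-1},x_0,\dots,x_{K-2}).
\]
Expand $F(x+y,\dots,x+y)$ as a sum over words in $x$ and $y$. Each non-constant word has a cyclic orbit of size divisible by $p$, so these words contribute zero. Hence $t'$ is additive. It is clearly homogeneous, and so it is linear.

Put $z=\phi^{-1}(y)x$. Moving the last factor $\phi^{K-1}(y)$ to the front, we get
\begin{align*}
t'(xy)^K&=t\bigl(\phi^{-1}(y)x\cdot y\phi(x)\cdots\phi^{K-2}(y)\phi^{K-1}(x)\bigr)\\
&=t\bigl(z\,\phi(z)\cdots\phi^{K-1}(z)\bigr)=t'(z)^K .
\end{align*}
Thus $t'$ is a $\phi^{-1}$-trace. The last claim is immediate.
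\end{proof}

\subsection*{Symmetric forms}
With $\theta=\phi=\id$ and $K=p$, the lemma gives an additive map
\[
\V\colon\Ch(A)\to\Ch(A),\qquad(\V t)(x)=t(x^p)^{1/p},
\]
which satisfies $\V(\lambda t)=\lambda^{1/p}\V t$ for $\lambda\in\ok$. It fixes the character $\chi_W$ of every module $W$, because $\tr(f^p)=\tr(f)^p$ for a matrix $f$.

\begin{lemma}\label{lem:limit}
For each simple $A$-module $W$, choose a primitive idempotent $\pi_W$ such that $A\pi_W$ is its projective cover. For $t\in\Ch(A)$ and all large $j$,
\begin{equation}\label{eq:limit}
\V^jt=\sum_W t(\pi_W)^{1/p^j}\chi_W .
\end{equation}
If $t$ is non-degenerate and $\V t=t$, then $A$ is semisimple.
\end{lemma}

\begin{proof}
For large $j$ we have $x^{p^j}=0$ for all $x$ in the radical $J$ of $A$. So $\V^jt$ is a symmetric form on the product of matrix algebras $A/J$, and hence a linear combination of the $\chi_W$. Evaluating at $\pi_W$ gives the coefficients. If $\V t=t$, then $t$ vanishes on the ideal $J$, and non-degeneracy gives $J=0$.
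\end{proof}

\section{Ranks of symmetric idempotents}\label{sec:rank}

In this section $H$ is any finite-dimensional Hopf algebra. Since $\Delta$ is an algebra map, $\Ch(H)$ is a subalgebra of $H^*$.

\begin{lemma}\label{lem:mult}
We have $\V(st)=(\V s)(\V t)$ for $s,t\in\Ch(H)$. In particular, $\V$ sends idempotents to idempotents.
\end{lemma}

\begin{proof}
The linear forms $\V(s\otimes t)$ and $\V s\otimes\V t$ on the algebra $H\otimes H$ agree on pure tensors, so they are equal. Evaluate both at $\Delta(x)$ and use $\Delta(x)^p=\Delta(x^p)$.
\end{proof}

\subsection*{Tate cohomology}
Let $D$ be a group of order $p$ and $N=\sum_{d\in D}d\in\ok D$. For a $\ok D$-module $M$, set
\[
\T(M)=M^D/NM .
\]
This is an additive functor. It vanishes on free modules, and $\T(M)=M$ if $D$ acts trivially.

Let $Y$ be a finite-dimensional vector space, and let $D$ permute the factors of $Y^{\otimes p}$ cyclically. A basis $\{y_i\}$ of $Y$ gives a basis of $Y^{\otimes p}$ consisting of the fixed vectors $y_i^{\otimes p}$ and of free orbits. Moreover,
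\[
\Bigl(\sum_i\lambda_iy_i\Bigr)^{\otimes p}\equiv\sum_i\lambda_i^p\,y_i^{\otimes p}\pmod{NY^{\otimes p}} .
\]
Hence we have an additive, Frobenius-semilinear bijection
\begin{equation}\label{eq:diag}
Y\longrightarrow\T(Y^{\otimes p}),\qquad y\mapsto[y^{\otimes p}] .
\end{equation}

\begin{lemma}\label{lem:tate}
Let $Y$ be a finite-dimensional $H^*$-module and $t\in\Ch(H)$. The action of $t$ on $Y^{\otimes p}$ commutes with $D$, and
\[
t\,[y^{\otimes p}]=\bigl[((\V t)y)^{\otimes p}\bigr],\qquad y\in Y .
\]
\end{lemma}

\begin{proof}
The element $t$ acts through its iterated coproduct $\tau\in(H^*)^{\otimes p}$. This is the form $x_1\otimes\dots\otimes x_p\mapsto t(x_1\cdots x_p)$, and it is $D$-invariant because $t$ is symmetric. This proves the first claim.

By \eqref{eq:diag} applied to the vector space $H^*$, we can write
\[
\tau=f^{\otimes p}+Nz,\qquad f\in H^*,\quad z\in(H^*)^{\otimes p}.
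\]
The form $Nz$ vanishes on $x^{\otimes p}$ for every $x\in H$. Hence $t(x^p)=f(x)^p$, that is, $f=\V t$. Since $y^{\otimes p}$ is $D$-invariant, we have $(Nz)\cdot y^{\otimes p}=N(z\cdot y^{\otimes p})$. Therefore $\tau\cdot y^{\otimes p}\equiv(fy)^{\otimes p}$ modulo $NY^{\otimes p}$.
\end{proof}

\subsection*{A congruence}
\begin{proposition}\label{prop:cong}
Let $e\in\Ch(H)$ be an idempotent, $X$ a finite-dimensional $H^*$-module, and $K=p^a$ with $a\geq1$. Then
\[
\dim\bigl(e\,X^{\otimes K}\bigr)\equiv\dim\bigl((\V e)\,X^{\otimes K/p}\bigr)\pmod K .
\]
\end{proposition}

\begin{proof}
Let the cyclic group $C$ of order $K$ rotate the factors of $X^{\otimes K}$. As in Lemma \ref{lem:tate}, this action commutes with $e$. So $M=eX^{\otimes K}$ is a direct summand of a permutation module for $C$.

For any subgroup $C'\subset C$, the module $\ok[C/C']$ is a quotient of the local algebra $\ok C$, and so it is indecomposable. By the Krull--Schmidt theorem,
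\[
M\cong\bigoplus_i\ok[C/C_i]
\]
for some subgroups $C_i$. Let $D\subset C$ be the subgroup of order $p$. If $C_i$ is trivial, the corresponding summand has dimension $K$ and is free over $D$. Otherwise $D\subset C_i$, and $D$ acts trivially on the summand. It follows that
\[
\dim M\equiv\dim\T(M)\pmod K .
\]

Now write $X^{\otimes K}=Y^{\otimes p}$ with $Y=X^{\otimes K/p}$. The group $D$ permutes these $p$ factors cyclically. Since $\T$ is additive, $\T(M)=e\,\T(Y^{\otimes p})$. By Lemma \ref{lem:tate}, this space corresponds to $(\V e)Y$ under the semilinear bijection \eqref{eq:diag}. Hence the two spaces have the same dimension.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:rank}]
Take for $X$ the regular $H^*$-module. For $r\geq1$, the module $X^{\otimes r}$ is free of rank $n^{r-1}$. Proposition \ref{prop:cong} therefore gives
\[
n^{K-1}\rk(e)\equiv n^{K/p-1}\rk(\V e)\pmod K .
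\]
Since $p\nmid n$, Euler's theorem gives $n^{K-K/p}\equiv1\pmod K$. Hence $\rk(e)\equiv\rk(\V e)\pmod K$. This holds for every power $K$ of $p$, and so the ranks are equal.
\end{proof}

We record a structural consequence, although it is not needed below.

\begin{corollary}
If $p\nmid\dim H$, then $\Ch(H)$ is the direct sum of the span of the characters and a nilpotent ideal.
\end{corollary}

\begin{proof}
For large $j$, the map $\V^j$ sends $\Ch(H)$ to the span $R$ of the characters, by Lemma \ref{lem:limit}. It is bijective on $R$, so $\Ch(H)=R\oplus\Ker\V^j$. The kernel is an ideal by Lemma \ref{lem:mult}. It contains no non-zero idempotent by Theorem \ref{thm:rank}, and hence it is nilpotent.
\end{proof}

\noindent{\bf Example.}
Let $H=\ok[G]$ for a finite group $G$. Then $\Ch(H)$ is the algebra of class functions, and the integral $\rint$ is the indicator function of the identity. The idempotent $\V^j\rint$ is the indicator function of the set $\{x\in G\mid x^{p^j}=1\}$, and its rank is the size of this set. By Cauchy's theorem, the conclusion of Theorem \ref{thm:rank} fails for $\ok[G]$ whenever $p$ divides $|G|$.

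\section{Cosemisimple Hopf algebras}\label{sec:Hopf}

We use Sweedler's notation $\Delta(x)=x'\otimes x''$. For $f\in H^*$ we write
\[
f\rightharpoonup x=x'f(x''),\qquad x\leftharpoonup f=f(x')x'' .
\]

\subsection*{Standard facts}
The first four statements below can be found in \cite{Ra-book}. Our conventions agree with those of \cite[Sec.\,1]{Ng}.

\begin{enumerate}
\item[(F1)] The integral $\rint$ is unique up to a scalar and non-degenerate, and $\rint(\coint)\neq0$. The algebra $H$ is semisimple if and only if $\epsilon(\coint)\neq0$. It is cosemisimple if and only if $\rint(\one)\neq0$. It has both properties if and only if $\tr(S^2)\neq0$.
\item[(F2)] The integral $\rint$ is a $\theta$-trace for the \emph{Nakayama automorphism}
\begin{equation}\label{eq:nak}
\theta(y)=S^2(y\leftharpoonup\alpha)=\alpha(y')S^2(y'') .
\end{equation}
\item[(F3)] We have $S^4(x)=\comod(\alpha\rightharpoonup x\leftharpoonup\alpha^{-1})\comod^{-1}$, where the group-like $\comod\in H$ is the comodulus. It equals $\one$ if $H^*$ is unimodular.
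\item[(F4)] The algebra $H$ is a free left and right module over any Hopf subalgebra \cite{NZ}. Hopf subalgebras of a semisimple Hopf algebra are semisimple.
\item[(F5)] If $H$ is semisimple and cosemisimple, then $S^2=\id$ \cite[Thm.\,3.1]{EG}.
\end{enumerate}

Assume now that $H$ is cosemisimple. Then $\comod=\one$, and so
\begin{equation}\label{eq:S4}
S^4(x)=\alpha\rightharpoonup x\leftharpoonup\alpha^{-1}.
\end{equation}
Let $d$ be the order of $\alpha$. Applying (F4) to the Hopf subalgebra $\ok\langle\alpha\rangle\subset H^*$, we see that $d$ divides $n$ and is prime to $p$. The map $S^2$ and the left and right actions of $\alpha$ commute with each other. Hence \eqref{eq:nak} and \eqref{eq:S4} give
\begin{equation}\label{eq:order}
\theta^{2d}=\id .
\end{equation}

\subsection*{The pivotal cover}
Suppose that $S^4=\id$. Let $\widehat H=H\oplus H\pivot$ be the smash product of $H$ with a group of order two, so that
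\[
\pivot^2=\one,\qquad\pivot x\pivot^{-1}=S^2(x),\qquad\Delta(\pivot)=\pivot\otimes\pivot .
\]
This is a pivotal Hopf algebra of dimension $2n$, with pivot $\pivot$; compare \cite[Sec.\,4]{BBG}.

\begin{lemma}\label{lem:cover}
Let $p$ be odd, and let $H$ be unimodular and cosemisimple. Then $\widehat H$ is defined, and it is unimodular and cosemisimple. If $\widehat H$ is semisimple, then so is $H$.
\end{lemma}

\begin{proof}
We have $S^4=\id$ by \eqref{eq:S4}. As a coalgebra, $\widehat H$ is the direct sum of two copies of $H$, so it is cosemisimple.

The element $S^2(\coint)$ is a cointegral, and hence a multiple of $\coint$. By (F2) we have $\rint\circ S^2=\rint$. Since $\rint(\coint)\neq0$, it follows that $S^2(\coint)=\coint$. Therefore $\coint(\one+\pivot)=(\one+\pivot)\coint$ is a two-sided cointegral of $\widehat H$. Its counit is $2\epsilon(\coint)$, so the last claim follows from (F1).
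\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof1}

The implication $(4)\Rightarrow(3)$ is (F5), and $(3)\Rightarrow(2)$ is trivial. The implication $(4)\Rightarrow(1)$ is standard, and $(1)\Rightarrow(2)$ follows from \eqref{eq:S4}. It remains to prove $(2)\Rightarrow(4)$. We do this in three steps.

\medskip
\textbf{Step 1: The pivotal case.}
Let $p$ be odd. Let $(H,\pivot)$ be a unimodular, cosemisimple, pivotal Hopf algebra with $\pivot^2=\one$ and $p\nmid\dim H$. We show that $H$ is semisimple.

Normalise the integral by $\rint(\one)=1$ and put $e=\rintg$. By \cite[Prop.\,4.4]{BBG}, $e$ is a non-degenerate symmetric form. Applying the defining relation of $\rint$ to $\pivot x$ gives $e(x')x''=e(x)\pivot$. In the algebra $H^*$ this reads
\begin{equation}\label{eq:eigen}
ef=f(\pivot)\,e\qquad\text{for all }f\in H^* .
\end{equation}
Conversely, if $u\in H^*$ satisfies $uf=f(\pivot)u$ for all $f$, then $x\mapsto u(\pivot x)$ is a right integral. So \eqref{eq:eigen} determines $e$ up to a scalar.

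We have $e(\pivot)=\rint(\one)=1$. By \eqref{eq:eigen}, $e$ is therefore an idempotent with $eH^*=\ok e$, that is, $\rk(e)=1$.

By Theorem \ref{thm:rank}, the idempotent $u=\V e$ also has rank one. Hence for every $f\in H^*$ there is a scalar $\lambda(f)$ with
\[
uf=\lambda(f)\,u .
\]
Since $p$ is odd, $\pivot^p=\pivot$, and so $u(\pivot)=e(\pivot^p)^{1/p}=1$. Evaluation at $\pivot$ is multiplicative on $H^*$. Applying it to the last displayed equation gives $\lambda(f)=f(\pivot)$.

Thus $u$ satisfies \eqref{eq:eigen} and is a multiple of $e$. Comparing the values at $\pivot$, we obtain $\V e=e$, which is the identity \eqref{eq:key}. By Lemma \ref{lem:limit}, $H$ is semisimple.

\medskip
\textbf{Step 2: The unimodular case.}
Let $H$ be unimodular and cosemisimple, with $p\nmid n$. Then $S^4=\id$.

If $p$ is odd, then $p\nmid2n$, and Step 1 applies to $\widehat H$ by Lemma \ref{lem:cover}. So $\widehat H$ is semisimple, and hence so is $H$.

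If $p=2$, then $(S^2-\id)^2=0$. Therefore $\tr(S^2)=n\neq0$ in $\ok$, and $H$ is semisimple by (F1).

\medskip
\textbf{Step 3: The case $S^4=\id$.}
We argue by induction on $n$. By Step 2, we may assume that the order $d$ of $\alpha$ is greater than $1$. From \eqref{eq:S4} we get $\alpha\rightharpoonup x=x\leftharpoonup\alpha$ for all $x\in H$. Put
\[
H_0=\{x\in H\mid\alpha\rightharpoonup x=x\}=\{x\in H\mid x\leftharpoonup\alpha=x\}.
\]
This is a subalgebra. The two descriptions give $\Delta(H_0)\subset H\otimes H_0$ and $\Delta(H_0)\subset H_0\otimes H$. So $H_0$ is a finite-dimensional sub-bialgebra, and hence a Hopf subalgebra.

The map $x\mapsto\alpha\rightharpoonup x$ is the transpose of right multiplication by $\alpha$ on $H^*$, and $H^*$ is free over $\ok\langle\alpha\rangle$. Hence $\dim H_0=n/d$. The Hopf algebra $H_0$ is cosemisimple and satisfies $S^4=\id$, so it is semisimple by induction.

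It follows that $P=H\otimes_{H_0}\ok$ is a projective $H$-module, and it has dimension $d$ by (F4). The $d$ distinct characters $\alpha^i$ restrict to the counit on $H_0$. Each of the corresponding one-dimensional modules is therefore a quotient of $P$. Since they are pairwise non-isomorphic, $P$ maps onto their direct sum, and this map is an isomorphism by dimension. In particular the trivial module is projective, and so $H$ is semisimple.

Theorem \ref{thm:main} is proved. \qed

\begin{remark}
Step 1 has a direct meaning for the modified trace. By \cite[Thm.\,1]{BBG}, the number $\rintg(\pi_W)$ is the modified dimension $\mt_{P_W}(\id)$ of the projective cover $P_W$ of $W$. So, up to a Frobenius twist of the coefficients, the right-hand side of \eqref{eq:limit} for $t=\rintg$ is
\[
\sum_W\mt_{P_W}(\id)\,\chi_W .
\]
Under the hypotheses of Step 1 other than $p\nmid\dim H$, Lemma \ref{lem:mult} shows that this sum is an idempotent of $H^*$. For $\ok[G]$ it is the indicator function of the set of $p$-elements. When $p\nmid\dim H$, it is the symmetrised integral itself.
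\end{remark}

\section{Proof of Theorem \ref{thm:unimod}}\label{sec:proof2}

Without unimodularity, the integral is only a $\theta$-trace. The proof exploits an asymmetry between $\theta$ and $\theta^{-1}$.

\begin{lemma}\label{lem:vanish}
Let $H$ be a finite-dimensional Hopf algebra with $\alpha\neq\epsilon$. Then every $\theta^{-1}$-trace $t$ on $H$ satisfies $t(\one)=0$.
\end{lemma}

\begin{proof}
By \eqref{eq:nak} we have $\theta^{-1}(y)=\alpha^{-1}(y')S^{-2}(y'')$. Since $S$ reverses the coproduct, this gives
\[
\theta^{-1}(S(x))=\alpha(x'')\,S^{-1}(x').
\]
Therefore, for every $x\in H$,
\begin{align*}
\epsilon(x)\,t(\one)&=t\bigl(x'S(x'')\bigr)=t\bigl(\theta^{-1}(S(x''))\,x'\bigr)\\
&=\alpha(x''')\,t\bigl(S^{-1}(x'')\,x'\bigr)=\alpha(x)\,t(\one).
\end{align*}
As $\alpha\neq\epsilon$, we conclude that $t(\one)=0$.
\end{proof}

Now let $H$ be cosemisimple, and choose $K=p^j$ with $K\equiv-1\pmod{2d}$. By \eqref{eq:order} we have $\theta^K=\theta^{-1}$. We can thus apply Lemma \ref{lem:power} to the $\theta$-trace $\rint$, with $\phi=\theta$. It shows that
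\[
t(x)=\rint\bigl(x\,\theta(x)\cdots\theta^{K-1}(x)\bigr)^{1/K}
\]
is a $\theta^{-1}$-trace with $t(\one)=\rint(\one)^{1/K}$. This value is non-zero by (F1). Hence $\alpha=\epsilon$ by Lemma \ref{lem:vanish}, and Theorem \ref{thm:unimod} is proved. \qed

\section{Odd dimensions}\label{sec:odd}

To reach dimensions divisible by $p$, we use rotations of order a power of $2$. The rotation operator below is the one in \cite[Sec.\,3]{Sh}.

\begin{proposition}\label{prop:odd}
Let $p$ and $n$ be odd. If $S^4=\id$, then $S^2=\id$.
\end{proposition}

\begin{proof}
Let $K=2^a$ with $a\geq1$, and let $I=\Hom_H(H^{\otimes K},\ok)$. For $f\in I$ set
\[
(Ef)(x_1,\dots,x_K)=f(x_2,\dots,x_K,S^2(x_1)).
\]
Invariance of $f$ gives $f(hy\otimes x)=f(y\otimes S(h)x)$ for $y\in H^{\otimes(K-1)}$ and $x,h\in H$. Hence
\[
f(h''y\otimes S^2(h')x)=f\bigl(y\otimes S(S(h')h'')x\bigr)=\epsilon(h)f(y\otimes x),
\]
and so $E$ preserves $I$.

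The map $f\mapsto f(\one\otimes-)$ identifies $I$ with the dual of $H^{\otimes(K-1)}$. Under this identification, $E^K$ is the transpose of $(S^2)^{\otimes(K-1)}$. Let $n_\pm$ be the dimensions of the $(\pm1)$-eigenspaces of $S^2$, and put $s=n_+-n_-$. This is an odd integer. The $(-1)$-eigenspace $I_-$ of $E^K$ has dimension
\[
\dim I_-=\tfrac12\bigl(n^{K-1}-s^{K-1}\bigr).
\]

The structure constants of $H$ lie in a finitely generated field, whose elements algebraic over $\mathbb F_p$ form a finite field $\mathbb F_q$. The eigenvalues of $E$ on $I_-$ are primitive $2K$-th roots of unity. So the characteristic polynomial of $E$ on $I_-$ has coefficients in $\mathbb F_q$. Each of its irreducible factors has degree equal to the order of $q$ modulo $2K$. This order is a power $2^{b}$ of $2$, where $b\leq a$ and $b\to\infty$ as $a\to\infty$. Therefore
\[
n^{K-1}\equiv s^{K-1}\pmod{2^{b}} .
\]
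Since $n$ and $s$ are odd, we also have $n^K\equiv s^K\equiv1\pmod{2K}$. Hence $n\equiv s\pmod{2^b}$. Letting $a$ grow gives $n=s$, that is, $n_-=0$.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{cor:main}]
By duality we may assume that $H$ is cosemisimple. The order $d$ of the modulus divides $n$ and is prime to $p$, so it divides $m$. Hence $p$ is self-conjugate modulo $2d$, and $H$ is unimodular by Theorem \ref{thm:unimod}. By \eqref{eq:S4} we have $S^4=\id$. If $a=0$, we apply Theorem \ref{thm:main}. If $m$ is odd, then $n$ is odd and we apply Proposition \ref{prop:odd}.
\end{proof}

\noindent{\bf Example.}
Suppose that every prime divisor $\ell$ of $m$ satisfies $\ell\equiv3\pmod4$, and that $p$ is a non-residue modulo $\ell$. Modulo each prime power dividing $m$, the order of $p$ is then twice an odd number. If $j$ is the product of these odd numbers, then $p^j\equiv-1\pmod{2m}$. This gives the general family of dimensions mentioned in the Introduction. The dimensions $3^a5^b$ in characteristic $3$ are covered because $3$ is a primitive root modulo $5^b$.

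\subsection*{The remaining cases}
A cosemisimple counterexample to Kaplansky's conjecture must be of one of two kinds.

The first kind is non-unimodular, with $p$ not self-conjugate modulo $2d$. Then $\theta$ is not a Hopf automorphism, so the integral cannot be made symmetric on a pivotal cover, and Proposition \ref{prop:cong} does not apply to it.

The second kind is unimodular, of even dimension divisible by $p$. Then the congruences for the regular module carry no information, either at $p$ or at $2$.

We do not know how to exclude either kind.

\begin{thebibliography}{KSZ}

\bibitem[BBG]{BBG} A.~Beliakova, C.~Blanchet, A.M.~Gainutdinov, \emph{Modified trace is a symmetrised integral}, Selecta Math. 27 (2021), arXiv:1801.00321.

\bibitem[BD]{BD} A.~Beliakova, M.~De Renzi, \emph{Kerler--Lyubashenko functors on 4-dimensional 2-handlebodies}, arXiv:2105.02789.

\bibitem[EG]{EG} P.~Etingof, S.~Gelaki, \emph{On finite-dimensional semisimple and cosemisimple Hopf algebras in positive characteristic}, Int. Math. Res. Not. (1998), no.~16, 851--864, arXiv:math/9805106.

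\bibitem[Kal]{Kal} D.~Kaledin, \emph{Non-commutative Hodge-to-de Rham degeneration via the method of Deligne--Illusie}, Pure Appl. Math. Q. 4 (2008), 785--875.

\bibitem[Kap]{Kap} I.~Kaplansky, \emph{Bialgebras}, Lecture Notes, University of Chicago, 1975.

\bibitem[KSZ]{KSZ} Y.~Kashina, Y.~Sommerh\"auser, Y.~Zhu, \emph{On higher Frobenius--Schur indicators}, Mem. Amer. Math. Soc. 181 (2006), no.~855, arXiv:math/0311199.

\bibitem[Ku]{Ku} B.~K\"ulshammer, \emph{Bemerkungen \"uber die Gruppenalgebra als symmetrische Algebra}, J. Algebra 72 (1981), 1--7.

\bibitem[LR1]{LR1} R.G.~Larson, D.E.~Radford, \emph{Finite dimensional cosemisimple Hopf algebras in characteristic 0 are semisimple}, J. Algebra 117 (1988), 267--289.

\bibitem[LR2]{LR2} R.G.~Larson, D.E.~Radford, \emph{Semisimple cosemisimple Hopf algebras}, Amer. J. Math. 110 (1988), 187--195.

\bibitem[McK]{McK} J.H.~McKay, \emph{Another proof of Cauchy's group theorem}, Amer. Math. Monthly 66 (1959), 119.

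\bibitem[Ng]{Ng} S.-H.~Ng, \emph{Hopf algebras of dimension $pq$, II}, J. Algebra 319 (2008), 2772--2788, arXiv:0704.2428.

\bibitem[NZ]{NZ} W.D.~Nichols, M.B.~Zoeller, \emph{A Hopf algebra freeness theorem}, Amer. J. Math. 111 (1989), 381--385.

\bibitem[Os]{Os} V.~Ostrik, \emph{On symmetric fusion categories in positive characteristic}, Selecta Math. 26 (2020).

\bibitem[Ra]{Ra-book} D.E.~Radford, \emph{Hopf algebras}, Series on Knots and Everything 49, World Scientific, 2012.

\bibitem[Sh]{Sh} K.~Shimizu, \emph{On indicators of Hopf algebras}, Israel J. Math. 207 (2015), 155--201, arXiv:1106.2936.

\bibitem[So]{So} Y.~Sommerh\"auser, \emph{On Kaplansky's fifth conjecture}, J. Algebra 204 (1998), 202--224.

\end{thebibliography}

\end{document}
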